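\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{\mathrm{red}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\taub}{\tau_b}
\newcommand{\taufg}{\tau_{\mathrm{fg}}}
\newcommand{\RN}{R^{\mathrm{N}}}

\title{Co-persistence without test elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D07, 13B22}
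\keywords{tight closure, tight interior, persistence, test ideal, Cartier module}

\begin{document}

\begin{abstract}
We give a short proof of the co-persistence theorem of Epstein and Schwede for tight interior. It works directly from the definition and uses only Krull's intersection theorem and linear algebra over a field. It needs no test elements, no normalization and no induction on chains of primes, and the target ring need not be $F$-finite.

The same method proves the vanishing theorem for maps of Ext without cophantom resolutions. We also deduce the results of Epstein and Schwede on Blickle's test submodule, on finite extensions and on conductors.
\end{abstract}
\maketitle

\section{Introduction}

Tight interior, introduced by N.~Epstein and K.~Schwede in \cite{ES}, is a dual to the tight closure of Hochster and Huneke \cite{HH90}. It assigns to each module $M$ over a Noetherian ring $R$ of characteristic $p>0$ a submodule $M_{*R}\subseteq M$ (see Section~\ref{sec.Def}). The central theorem of \cite{ES} is \emph{co-persistence}, which governs this submodule under an arbitrary change of rings. Our purpose is to give an elementary proof of it, in the following form.

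\medskip\noindent
\textbf{Theorem \ref{thm.Copers}.} [Co-persistence]
{\itshape Let $R\to S$ be a map of Noetherian rings of characteristic $p$ with $R_\red$ $F$-finite. If $N$ is an $S$-module, $M$ is an $R$-module and $f:N\to M$ is $R$-linear, then $f(N_{*S})\subseteq M_{*R}$. In particular, evaluation at $1$ restricts to a map
\[
\Hom_R(S,M)_{*S}\longrightarrow M_{*R}.
\]}

\noindent
The last assertion is \cite[Theorem 3.4]{ES}, where $S_\red$ is also assumed $F$-finite.

The obstacle is that a multiplier $c\in R^\circ$ may map to zero in $S$. The proof in \cite{ES} gets around this by changing $c$. It reduces to domains and then, along a chain of primes, to killing one prime of height one. It passes to the normalization, finds a test element outside a height one prime there, and descends by a co-contraction theorem for finite extensions. This is dual to the standard proof that tight closure persists, see \cite[Theorem 6.24]{HH94} and \cite[Section 2]{SmithIntro}.

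We keep $c$ and change the map instead. Suppose for a moment that $R$ is reduced and $S=R/Q$ is a domain. Even when $c\in Q$, Krull's theorem gives $c\notin Q^{[q]}R_Q$ for large $q=p^e$. So $c^{1/q}$ is a nonzero vector in the fiber of $R^{1/q}$ at $Q$, and some $R$-linear map $R^{1/q}\to S$ does not kill it. Precomposing with the Frobenius twists of this one map proves the theorem. The complete proof consists of Lemmas~\ref{lem.Functional} and~\ref{lem.Key} and the two paragraphs following Theorem~\ref{thm.Copers}.

The same observation shortens the main homological application, \cite[Theorem 4.9]{ES}.

\medskip\noindent
\textbf{Theorem \ref{thm.Ext}.} [Vanishing for maps of Ext]
{\itshape Let $A$ be an $F$-finite domain, $A\subseteq R$ a module-finite torsion-free extension, and $R\to T$ a map to an $F$-finite strongly $F$-regular ring. If $M$ is an $A$-module of finite injective dimension, then $\Ext^i_A(T,M)\to\Ext^i_A(R,M)$ is zero for every $i\geq1$.}

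\medskip\noindent
Indeed, we show that $R\to T$ factors $A$-linearly through a direct sum of copies of $A^{1/q}$. The acyclicity of Frobenius, which is also an input in \cite{ES}, then finishes the proof.

The other three results announced in the introduction of \cite{ES} follow quickly as well. They are the comparison with Blickle's test submodule (Theorem~\ref{thm.Blickle}), the transformation rule for finite extensions (Theorem~\ref{thm.Finite}) and the formula for the conductor (Theorem~\ref{thm.Conductor}). Only the first two of these use the existence of test elements. No result of \cite{ES} is assumed anywhere.

\begin{remark}
The individual tools are classical. Clearing the denominators of a generic functional is the usual way to treat finite extensions in tight closure theory, \emph{cf.} the Key Lemma of \cite[Section 2]{SmithIntro}. Choosing $q$ so that $c$ escapes a Frobenius power of the maximal ideal is how one proves that $F$-finite regular rings are strongly $F$-regular \cite{HH89}. Composition with Frobenius twists appears in the proof of \cite[Theorem 2.5]{ES}, and our handling of nilpotents is as in \cite[Proposition 2.2]{ES}. The step we have not seen elsewhere is to apply the first two tools to the base change $S\otimes_R R^{1/q}$, which is a finite $S$-module whatever the map $R\to S$ may be.
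\end{remark}

\section{Definitions and conventions}\label{sec.Def}

All rings are commutative and Noetherian of prime characteristic $p$. We write $R^\circ$ for the complement of the union of the minimal primes of $R$, and $\kappa(P)$ for the residue field at a prime $P$. For an $R$-module $M$, the module ${}^eM=\{{}^ex\mid x\in M\}$ is the group $M$ with the action $r\cdot{}^ex={}^e(r^{p^e}x)$. This construction is an exact functor, and ${}^e({}^aM)={}^{e+a}M$.

The ring $R$ is \emph{$F$-finite} if ${}^1R$, and hence every ${}^eR$, is a finite $R$-module. If $R_\red=R/\n$ is $F$-finite, then so is $R$. Indeed, ${}^1R$ has a finite filtration with factors ${}^1(\n^i/\n^{i+1})$, and each factor is a quotient of a finite direct sum of copies of ${}^1(R_\red)$.

\begin{defn}[{\cite[Section 2]{ES}}]
For $c\in R^\circ$ and $e_0\geq0$, let $M_*[c,p^{e_0}]$ be the submodule of $M$ consisting of the finite sums of elements
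\[
g({}^ec),\qquad e\geq e_0,\quad g\in\Hom_R({}^eR,M).
\]
The \emph{tight interior} $M_*=M_{*R}$ is the intersection of these submodules over all $c\in R^\circ$ and all $e_0\geq 0$.
\end{defn}

An element $u\in M$ lies in the tight closure $0^*_M$ if, for some $c\in R^\circ$, we have ${}^ec\otimes u=0$ in ${}^eR\otimes_RM$ for all $e\gg0$. For an ideal $I$, one has $I^*/I=0^*_{R/I}$. The big and finitistic test ideals are
\[
\taub(R)=\bigcap_M\Ann_R 0^*_M\ \subseteq\ \taufg(R)=\bigcap_I\,(I:I^*),
\]
where $M$ runs over all $R$-modules and $I$ over all ideals.

An $F$-finite reduced ring $T$ is \emph{strongly $F$-regular} if for each $d\in T^\circ$ and all $e\gg0$, some $T$-linear map ${}^eT\to T$ sends ${}^ed$ to $1$. Clearly $T_*=T$ for such a ring. It is equivalent to ask for a single $e>0$ for each $d$, and $F$-finite regular rings are strongly $F$-regular \cite[Section 3]{HH89}.

\section{Co-persistence}\label{sec.Copers}

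We begin with a piece of linear algebra.

\begin{lemma}\label{lem.Functional}
Let $S$ be a reduced ring and $V$ a finite $S$-module. Suppose $v\in V$ has nonzero image in $\kappa(P)\otimes_SV$ for every minimal prime $P$ of $S$. Then $\lambda(v)\in S^\circ$ for some $\lambda\in\Hom_S(V,S)$.
\end{lemma}

\begin{proof}
The total ring of fractions of $S$ is $K=\prod_P\kappa(P)$. On each vector space $\kappa(P)\otimes_SV$, choose a functional sending the image of $v$ to $1$. Together these give an $S$-linear map $\mu:V\to K$ with $\mu(v)=1$. As $V$ is finite, $d\mu(V)\subseteq S$ for some $d\in S^\circ$. Take $\lambda=d\mu$.
\end{proof}

The next lemma takes the place of test elements.

\begin{lemma}\label{lem.Key}
Let $R\to S$ be a ring map with $R$ $F$-finite and $S$ reduced, and let $c\in R^\circ$. For all $a\gg0$ there is an $R$-linear map $\phi:{}^aR\to S$ with $\phi({}^ac)\in S^\circ$.
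\end{lemma}

\begin{proof}
Let $P$ be a minimal prime of $S$ and $Q$ its contraction to $R$. Then $c\neq0$ in $R_Q$, because $c$ avoids a minimal prime contained in $Q$. By Krull's intersection theorem, $c\notin Q^{[p^a]}R_Q$ for $a\gg0$. This says that ${}^ac$ has nonzero image in
\[
\kappa(Q)\otimes_R{}^aR\ \cong\ {}^a\big(R_Q/Q^{[p^a]}R_Q\big).
\]
The image stays nonzero after extending scalars to the field $\kappa(P)$.

There are finitely many $P$, so for $a\gg 0$ Lemma~\ref{lem.Functional} applies to the finite $S$-module $V=S\otimes_R{}^aR$ and the element $v=1\otimes{}^ac$. Set $\phi({}^ar)=\lambda(1\otimes{}^ar)$.
\end{proof}

\begin{thm}[Co-persistence]\label{thm.Copers}
Let $R\to S$ be a ring map with $R_\red$ $F$-finite. If $N$ is an $S$-module, $M$ is an $R$-module and $f:N\to M$ is $R$-linear, then $f(N_{*S})\subseteq M_{*R}$. In particular, evaluation at $1$ sends $\Hom_R(S,M)_{*S}$ into $M_{*R}$.
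\end{thm}

\begin{proof}
Fix $c\in R^\circ$ and $e_0\geq0$. Choose $b$ so that $x^{p^b}=0$ for every nilpotent $x\in S$. Then $\bar s\mapsto{}^b(s^{p^b})$ is a well-defined $S$-linear map $S_\red\to{}^bS$. Since $R$ is $F$-finite, Lemma~\ref{lem.Key} applies to $R\to S_\red$. Composing the two maps gives an $R$-linear map
\[
\psi:{}^aR\to{}^bS\qquad\text{with}\qquad\psi({}^ac)={}^bd\quad\text{for some } d\in S^\circ.
\]

Let $z\in N_{*S}$. By definition, $z$ is a finite sum of elements $g({}^{e+b}d)$ with $e\geq e_0$ and $g\in\Hom_S({}^{e+b}S,N)$. For each such term, the $R$-linear composite
\[
{}^{e+a}R\xrightarrow{\ {}^e\psi\ }{}^{e+b}S\xrightarrow{\ g\ }N\xrightarrow{\ f\ }M
\]
sends ${}^{e+a}c$ to $f(g({}^{e+b}d))$. Hence $f(z)\in M_*[c,p^{e_0}]$. As $c$ and $e_0$ were arbitrary, $f(z)\in M_{*R}$. For the last assertion, take $N=\Hom_R(S,M)$ and $f(h)=h(1)$.
\end{proof}

We will also use the following form of the theorem, \emph{cf.} \cite[Proposition 6.4]{ES}.

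\begin{corollary}\label{cor.Twist}
With $R\to S$, $N$ and $M$ as above, $\phi({}^e(N_{*S}))\subseteq M_{*R}$ for every $e\geq0$ and every $\phi\in\Hom_R({}^eN,M)$.
\end{corollary}

\begin{proof}
Apply the theorem to $R\to S$ followed by the $e$-th iterate of Frobenius. Restricting scalars along this composite turns $N$ into ${}^eN$.
\end{proof}

\begin{remark}
The map $\psi$ also proves that tight closure persists when $R_\red$ is $F$-finite, which is one case of \cite[Theorem 6.24]{HH94}. If ${}^{e+a}c\otimes u=0$ in ${}^{e+a}R\otimes_RM$ for all $e\gg0$, then applying ${}^e\psi\otimes1$ gives ${}^{e+b}d\otimes u=0$ in ${}^{e+b}S\otimes_RM$. So $0^*_M$ maps into $0^*_{S\otimes_RM}$, and in particular $I^*S\subseteq(IS)^*$ for every ideal $I$.
\end{remark}

\section{Vanishing for maps of Ext}

We use one known result here.

\begin{thm}[Herzog; Marley--Webb]\label{thm.Herzog}
If $A$ is $F$-finite and $M$ is an $A$-module of finite injective dimension, then $\Ext^i_A({}^eA,M)=0$ for all $i,e\geq1$.
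\end{thm}

For finite $M$, which is the case considered in \cite{ES}, this follows from \cite[Satz 5.2]{Herzog} by localizing. The general statement is \cite[Corollary 4.5(b)]{MW}.

\begin{thm}[Vanishing for maps of Ext]\label{thm.Ext}
Let $A$ be an $F$-finite domain, $A\subseteq R$ a module-finite torsion-free extension, and $j:R\to T$ a map to an $F$-finite strongly $F$-regular ring. Then $j$ factors, as a map of $A$-modules, through $({}^eA)^{\oplus n}$ for some $e,n\geq1$.

Consequently, if $M$ is an $A$-module of finite injective dimension, then the map $\Ext^i_A(T,M)\to\Ext^i_A(R,M)$ is zero for every $i\geq1$.
\end{thm}

\begin{proof}
Choose a free $A$-submodule $G\cong A^{\oplus n}$ of $R$ of maximal rank, and $0\neq c\in A$ with $cR\subseteq G$. Then $c$ is a nonzerodivisor on $R$, so $c\in R^\circ$. The ring $R$ is $F$-finite, being finite over $A$, so Lemma~\ref{lem.Key} gives an $R$-linear map $\phi:{}^aR\to T$ with $d=\phi({}^ac)\in T^\circ$. Choose $b\geq1$ and a $T$-linear map $\theta:{}^bT\to T$ with $\theta({}^bd)=1$.

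Put $e=a+b$. The map $\sigma=\theta\circ{}^b\phi:{}^eR\to T$ is $R$-linear and sends ${}^ec$ to $1$. Therefore
\[
j(r)=\sigma(r\cdot{}^ec)=\sigma\big({}^e(cr^{p^e})\big)\qquad\text{for all } r\in R.
\]
The $A$-linear map $r\mapsto{}^e(cr^{p^e})$ takes its values in ${}^eG\cong({}^eA)^{\oplus n}$, which gives the factorization. The map on Ext thus factors through $\Ext^i_A({}^eA,M)^{\oplus n}$, and this module is zero by Theorem~\ref{thm.Herzog}.
\end{proof}

\section{Test ideals and Cartier modules}

In this section $R$ is $F$-finite and reduced. The first lemma is due to Hara and Takagi in the local case \cite[Lemma 2.1]{HT}, \emph{cf.} \cite[Proposition 2.3]{ES}. We include their duality argument in a form that does not need $R$ to be local.

\begin{lemma}\label{lem.Tau}
We have $R_*=\taub(R)$.
\end{lemma}

\begin{proof}
Suppose ${}^ec\otimes u=0$ for all $e\geq e_0$. Applying $g\otimes1$ for $g\in\Hom_R({}^eR,R)$ shows that $R_*[c,p^{e_0}]$ kills $u$. Hence $R_*\subseteq\taub(R)$.

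Conversely, fix $c\in R^\circ$ and $e_0\geq 0$, and put $J=R_*[c,p^{e_0}]$. Embed $R/J$ in an injective module $E$, and let $u$ be the image of $1$. As ${}^eR$ is finitely presented and $E$ is injective, the natural map
\[
{}^eR\otimes_RE\longrightarrow\Hom_R(\Hom_R({}^eR,R),E)
\]
is an isomorphism. It sends ${}^ec\otimes u$ to $g\mapsto g({}^ec)u$, which is zero for $e\geq e_0$. Thus $u\in0^*_E$, and $\taub(R)\subseteq\Ann_Ru=J$.
\end{proof}

Hochster and Huneke proved that an $F$-finite reduced ring has a big test element, that is, an element $t\in\taub(R)\cap R^\circ$; see \cite[Theorem 3.4]{HH89}, and \cite{Hochster} for the treatment of arbitrary modules. By Lemma~\ref{lem.Tau}, $t\in R_*$. Applying Theorem~\ref{thm.Copers} to all the maps $R\to M$, we get
\begin{equation}\label{eq.Test}
tM\subseteq M_*\qquad\text{for every $R$-module $M$.}
\end{equation}

Call a submodule $N\subseteq M$ \emph{dense} if $N_\p=M_\p$ for every minimal prime $\p$ of $R$. By \eqref{eq.Test}, $M_*$ is dense in $M$.

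\begin{lemma}\label{lem.Dense}
Let $M$ be a finite $R$-module with support $\Spec R$, and let $N\subseteq M$ be dense. Then for every $R$-module $L$,
\[
L_*\subseteq\sum_{e\geq1}\ \sum_{\phi\in\Hom_R({}^eM,L)}\phi({}^eN).
\]
\end{lemma}

\begin{proof}
We have $(R^\circ)^{-1}N=\prod_\p M_\p$, the product being over the minimal primes, and every factor is nonzero. Clearing a denominator, we find $v\in N$ with nonzero image in every factor. Lemma~\ref{lem.Functional} gives $\lambda:M\to R$ with $c=\lambda(v)\in R^\circ$. Each element of $L_*$ is a sum of terms $g({}^ec)=(g\circ{}^e\lambda)({}^ev)$ with $e\geq1$ and $g\in\Hom_R({}^eR,L)$.
\end{proof}

Let $M$ be a finite $R$-module with support $\Spec R$, and let $\sC_M$ be its full Cartier algebra. For a submodule $N$, write $\sC_M^+N=\sum_{e\geq1}\sum_\phi\phi({}^eN)$, where $\phi$ runs over $\Hom_R({}^eM,M)$. One calls $N$ \emph{compatible} if $\sC_M^+N\subseteq N$. The chain $(\sC_M^+)^nM$ stabilizes at a submodule $\underline M$ \cite[Proposition 2.13]{Blickle}. Blickle's \emph{test submodule} $\tau(M,\sC_M)$ is the smallest compatible submodule that agrees with $\underline M$ at the generic points, if there is such a smallest one.

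Since ${}^eM$ is finitely presented, the operation $N\mapsto\sC_M^+N$ commutes with localization. At a minimal prime $\p$ it fixes $M_\p$, because $R_\p$ is a field. Hence $\underline M$ is dense, and $\tau(M,\sC_M)$ is simply the smallest dense compatible submodule of $M$.

\begin{thm}[{\cite[Theorem 5.6]{ES}}]\label{thm.Blickle}
Let $R$ be $F$-finite and reduced, and let $M$ be a finite $R$-module with support $\Spec R$. Then $\tau(M,\sC_M)$ exists and equals $M_*$.
\end{thm}

\begin{proof}
The submodule $M_*$ is dense by \eqref{eq.Test} and compatible by Corollary~\ref{cor.Twist}. If $N$ is dense and compatible, then Lemma~\ref{lem.Dense} gives $M_*\subseteq\sC_M^+N\subseteq N$.
\end{proof}

\section{Finite extensions and conductors}

The same lemma yields \cite[Corollary 6.5]{ES}, with no hypothesis on the module $L$.

\begin{thm}\label{thm.Finite}
Let $R\subseteq S$ be a finite extension of reduced rings with $R$ $F$-finite. Let $M$ be a finite $S$-module with support $\Spec S$, and let $L$ be any $R$-module. Then
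\[
L_{*R}=\sum_{e\geq0}\ \sum_{\phi\in\Hom_R({}^eM,L)}\phi\big({}^e(M_{*S})\big).
\]
In particular, $\taub(R)=\sum_{e\geq0}\sum_{\phi\in\Hom_R({}^eS,R)}\phi({}^e\taub(S))$.
\end{thm}

\begin{proof}
Corollary~\ref{cor.Twist} gives $\supseteq$. For the other containment, note that $M$ is finite and faithful over $S$, hence over $R$, so its support over $R$ is $\Spec R$. The ring $S$ is $F$-finite and reduced, so \eqref{eq.Test} gives a nonzerodivisor $t\in S$ with $tM\subseteq M_{*S}$. For a minimal prime $\p$ of $R$, the ring $S_\p$ is Artinian, so $t$ is a unit in it. Thus $M_{*S}$ is a dense $R$-submodule of $M$, and Lemma~\ref{lem.Dense} applies. The last formula is the case $M=S$, $L=R$, by Lemma~\ref{lem.Tau}.
\end{proof}

We conclude with the formula for the conductor, a variant of \cite[Proposition 4.4]{SmithMult}. In \cite{ES} it is derived from the transformation rule above, but co-persistence alone suffices.

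\begin{thm}[{\cite[Theorem 7.10]{ES}}]\label{thm.Conductor}
Let $R$ be $F$-finite and reduced, with normalization $\RN$ and conductor $\bc=(R:_R\RN)$. If $\RN$ is strongly $F$-regular, then $\bc=\taub(R)=\taufg(R)$.
\end{thm}

\begin{proof}
Multiplication by $x\in\bc$ is an $R$-linear map $\RN\to R$ sending $1$ to $x$. Since $1\in(\RN)_{*\RN}$, Theorem~\ref{thm.Copers} gives $x\in R_*$. Hence $\bc\subseteq R_*=\taub(R)\subseteq\taufg(R)$.

The remaining containment is standard, \emph{cf.} \cite[Proposition 7.3]{ES}. Let $y=r/s\in\RN$ with $r\in R$ and $s\in R^\circ$. As $R[y]$ is a finite $R$-module, $cR[y]\subseteq R$ for some $c\in R^\circ$. Then $cr^{p^e}\in s^{p^e}R$ for all $e$, so $r\in(sR)^*$. For $t\in\taufg(R)$ we get $tr\in sR$, that is, $ty\in R$. Thus $\taufg(R)\subseteq\bc$.
\end{proof}

\begin{thebibliography}{HH94}

\bibitem[Bli13]{Blickle}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

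\bibitem[ES14]{ES}
N.~Epstein and K.~Schwede, \emph{A dual to tight closure theory}, Nagoya Math. J. \textbf{213} (2014), 41--75. Numbering as in arXiv:1110.4647.

\bibitem[HT04]{HT}
N.~Hara and S.~Takagi, \emph{On a generalization of test ideals}, Nagoya Math. J. \textbf{175} (2004), 59--74.

\bibitem[Her74]{Herzog}
J.~Herzog, \emph{Ringe der Charakteristik $p$ und Frobeniusfunktoren}, Math. Z. \textbf{140} (1974), 67--78.

\bibitem[Hoc07]{Hochster}
M.~Hochster, \emph{Foundations of tight closure theory}, lecture notes, University of Michigan, 2007.

\bibitem[HH89]{HH89}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France (N.S.) \textbf{38} (1989), 119--133.

\bibitem[HH90]{HH90}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HH94]{HH94}
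M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[MW16]{MW}
T.~Marley and M.~Webb, \emph{The acyclicity of the Frobenius functor for modules of finite flat dimension}, J. Pure Appl. Algebra \textbf{220} (2016), 2886--2896. Numbering as in arXiv:1501.00336.

\bibitem[Smi00]{SmithMult}
K.~E. Smith, \emph{The multiplier ideal is a universal test ideal}, Comm. Algebra \textbf{28} (2000), 5915--5929.

\bibitem[Smi02]{SmithIntro}
K.~E. Smith, \emph{An introduction to tight closure}, arXiv:math/0209378.

\end{thebibliography}

\end{document}
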